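# Sharp meso-scale approximations of Green's function in a perforated domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya and Movchan approximated the Dirichlet Green function of a three-dimensional domain with many holes of size $\varepsilon$ and separation $d$. Their uniform remainder is $O(\varepsilon d^{-2})$, under the condition $\varepsilon<cd^2$. We prove the same estimate for $\varepsilon\le d/6$. In this range we also give a new formula with uniform remainder $O(\varepsilon^3d^{-4})$, which still requires only one $N\times N$ matrix inversion. We further prove a multiplicative estimate that remains informative where Green's function is exponentially small, and we find the optimal remainder for the Poisson problem. All these rates are attained. The main tool is a maximum principle for the algebraic system.

## 1. Setting and results

Let $\Gamma(x)=1/(4\pi|x|)$. Let $\Omega\subset\mathbb R^3$ be any domain, with Green function $G(x,y)=\Gamma(x-y)-H(x,y)$. Let $B_j=B(O_j,d)$, $1\le j\le N$, be disjoint open balls with closures in $\Omega$. The holes $F_j\subset\overline B(O_j,\varepsilon)$ are compact sets of positive capacity with connected complements. Put
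$$\Omega_N=\Omega\setminus\bigcup F_j,\qquad E=\Omega\setminus\bigcup B_j,\qquad \eta=\varepsilon/d,$$
and let $G_N$ be the Dirichlet Green function of $\Omega_N$. Unless stated otherwise, all constants are absolute.

The hole $F_j$ has equilibrium measure $\mu_j$, capacitary potential $P_j=\Gamma*\mu_j$ and capacity $\kappa_j=\mu_j(F_j)\le4\pi\varepsilon$. Its exterior has Green function $g_j(x,y)=\Gamma(x-y)-h_j(x,y)$ and harmonic measure $\beta_j^x$, of mass $P_j(x)$. Write
$$\Gamma_j(x)=\Gamma(x-O_j),\qquad H_j=H(O_j,O_j),\qquad T_j=P_j-\kappa_jH(\cdot,O_j),$$
$$\Lambda=\operatorname{diag}(\kappa_j),\qquad S_{ij}=G(O_i,O_j)\ \ (i\ne j),\qquad S_{jj}=0 .$$

### Previous results

With $\mathcal C=(I+S\Lambda)^{-1}S$, the approximation of Maz'ya and Movchan [1] is
$$
\begin{aligned}
\mathcal G(x,y)={}&G(x,y)-\sum_j\Big\{h_j(x,y)-P_j(y)H(x,O_j)-P_j(x)H(O_j,y)\\
&+\kappa_jH(x,O_j)H(O_j,y)+H_jT_j(x)T_j(y)\Big\}+\sum_{i,j}\mathcal C_{ij}T_i(x)T_j(y).
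\end{aligned}\tag{1}
$$
Their main result [1, Theorem 4] concerns a cloud of holes of diameter at most one. It states that
$$|G_N-\mathcal G|\le C\varepsilon d^{-2}\qquad\text{if }\varepsilon<cd^2.\tag{2}$$
For the Poisson problem they obtain the remainder $O(\varepsilon+\varepsilon^2d^{-7/2})$ if $\varepsilon<cd^{7/4}$, and $O(\varepsilon+\varepsilon^2d^{-3})$ if $\varepsilon<cd^2$ [1, Theorems 1 and 2]. See also the monograph [2].

To my knowledge these are still the best uniform estimates for this problem. Related work treats:

- Neumann holes, in the energy norm [3];
- the first eigenvalue, when $\varepsilon<cd^3$ [4];
- acoustic far fields [5, 6];
- the method of reflections at bounded capacity density [7];
- exponential decay of $G_N$ [8];
- $L^q$ comparison of solutions with the torsion function in strongly perforated domains [9].

### New results

The first result removes the restriction in (2). Spherical holes can touch when $\varepsilon=d$, so the new range is the whole possible range up to a constant factor.

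**Theorem 1.** *If $\varepsilon\le d/6$, then $I+S\Lambda$ is invertible and $|G_N-\mathcal G|\le C\varepsilon d^{-2}$ on $\Omega_N\times\Omega_N$.*

This remainder is optimal for (1), but a different formula gains two orders. Call the holes *centred* if $O_j=\kappa_j^{-1}\int\xi\,d\mu_j(\xi)$ for all $j$. This is only a choice of reference points. In [1] one has $O_j\in F_j$ and $\operatorname{diam}F_j\le\varepsilon$. Moving $O_j$ to the barycentre then preserves our hypotheses, with $d$ replaced by $d-\varepsilon$.

Define
$$A=\big(\Lambda^{-1}+S-\operatorname{diag}(H_j)\big)^{-1},\qquad \gamma(x)=\big(G(x,O_j)\big)_{j=1}^N,$$
$$K(x,y)=G(x,y)-\gamma(x)\cdot A\gamma(y).$$
Point-interaction kernels of this kind were used for perforated domains in [10, 11]. We correct $K$ only inside the balls that contain $x$ or $y$. Let $e_k$ be the standard basis vectors of $\mathbb R^N$, and for $k\ge1$ put
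$$\gamma^k=\gamma-\Gamma_ke_k,\qquad (Q_kw)(x)=w(x)-\int w\,d\beta_k^x .$$
Put also $B_0=E$, $\gamma^0=\gamma$ and $Q_0=I$. Let $\chi_{km}=1$ if $k=m\ge1$, and $\chi_{km}=0$ otherwise. For $x\in B_k$ and $y\in B_m$ define
$$W_{km}(x,y)=G(x,y)-\chi_{km}\Gamma(x-y)-\gamma^k(x)\cdot A\gamma^m(y).$$
When these points lie in $\Omega_N$, define
$$\mathcal G^*(x,y)=\chi_{km}\,g_k(x,y)+Q_k^xQ_m^yW_{km}(x,y).\tag{3}$$
Superscripts on $Q$ indicate the variable. The kernel $\mathcal G^*$ is symmetric and equals $K$ on $E\times E$. Like (1), it uses only $G$, one-hole exterior problems, and one $N\times N$ matrix inversion.

**Theorem 2.** *If the holes are centred and $\varepsilon\le d/6$, then $A$ exists and*
$$|G_N-\mathcal G^*|\le C\varepsilon^3d^{-4}\qquad\text{on }\Omega_N\times\Omega_N .$$

This remainder tends to zero for $\varepsilon\ll d^{4/3}$, whereas the one in (2) requires $\varepsilon\ll d^2$.

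In a dense cloud, $G_N$ can be far smaller than either remainder. The next result covers that situation. It also allows each hole its own length scale.

**Theorem 3.** *There are $c,C>0$ with the following property. Let the disjoint balls $B_j=B(O_j,d_j)$ have arbitrary radii and closures in $\Omega$. Let $F_j\subset\overline B(O_j,\eta d_j)$ be centred, with $\eta\le c$. Then for distinct $x,y\in E$ we have $0<K\le G$ and*
$$\Big(\frac KG\Big)^{1+C\eta^2}\le\frac{G_N}{G}\le\Big(\frac KG\Big)^{1-C\eta^2}.$$

In particular, $G_N/K\to1$ as long as $\eta^2\log(G/K)\to0$.

Finally, let $f$ be bounded with bounded support, and put $u=\int G_N(\cdot,y)f(y)\,dy$ and $v=\int G(\cdot,y)f(y)\,dy$. As in [1], write
$$u=v+\sum_jC_jT_j+R,\qquad (C_j)_j=-(I+S\Lambda)^{-1}\big(v(O_j)\big)_j .$$

**Theorem 4.** *Let $\varepsilon\le d/6$ and $\operatorname{diam}\bigcup B_j\le1$. Put $D=\min\{1,\min_j\operatorname{dist}(O_j,\partial\Omega)\}$. Then*
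$$\sup_{\Omega_N}|R|\le C\Big(\frac\varepsilon D+\min\Big\{\frac{\varepsilon^2}{d^3},\Big(\frac\varepsilon d\Big)^{3/2}\Big\}\Big)\|f\|_\infty ,$$
*where $C$ depends only on $\operatorname{diam}\operatorname{supp}f$.*

Since $D\ge d$, this approximation converges whenever $\varepsilon\ll d$. The previous condition was $\varepsilon\ll d^{7/4}$.

Section 9 shows that the rates in all four theorems are attained (in Theorem 4, with $D=1$).

## 2. Standard facts

We use classical potential theory as in [12]. "Q.e." means outside a polar set.

*Maximum principle.* A superharmonic function that is bounded below is nonnegative if its lower limits are nonnegative q.e. on the boundary and at infinity. Quasi-every boundary point is regular, and regularity is a local property.

*Harmonic measure.* For an open set $U$ and $x\in U$, the harmonic measure $\omega_U^x$ has mass at most one and charges no polar set. The potential $\Gamma*(\delta_x-\omega^x_U)$ is nonnegative everywhere, equals $G_U(\cdot,x)$ in $U$, and vanishes q.e. outside $U$. In particular,
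$$0\le H(x,y)\le \frac{C}{\operatorname{dist}(x,\partial\Omega)},\qquad |\nabla_xH(x,y)|\le \frac C{\operatorname{dist}(x,\partial\Omega)^2}.\tag{4}$$

*Packing.* Among the centres with $|z-O_j|\ge d$, the $i$-th nearest to $z$ is at distance at least $ci^{1/3}d$. Hence any set $J$ of such indices satisfies
$$\sum_J|z-O_j|^{-4}\le Cd^{-4},\qquad \sum_J|z-O_j|^{-s}\le C|J|^{1-s/3}d^{-s}\quad(s=1,2).\tag{5}$$

## 3. A maximum principle for the algebraic system

In this section the radii $d_j$ may differ. Let
$$\Sigma_j=\partial B(O_j,d_j/2),\qquad V=\Omega\setminus\bigcup\overline B(O_j,d_j/2).$$
Let $\sigma_j$ be normalized surface measure on $\partial B_j$, and let $\Pi_j(x,\zeta)$ be the Poisson kernel of $B_j$ with respect to $\sigma_j$. Its explicit formula gives $2/9\le\Pi_j\le6$ for $x\in\Sigma_j$.

**Lemma 1.** *Let $\pi_j\ge0$ be kernels on $\Sigma_j\times\partial B_j$ with $\int\pi_j(x,\cdot)\,d\sigma_j<1$. Let $w$ be superharmonic and bounded below in $V$, continuous up to each $\Sigma_j$, with nonnegative lower limits q.e. on $\partial\Omega$ and at infinity. If*
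$$w(x)\ge\int\pi_j(x,\cdot)\,w\,d\sigma_j\qquad(x\in\Sigma_j,\ 1\le j\le N),$$
*then $w\ge0$ in $V$.*

*Proof.* Suppose that the minimum $a$ of $w$ on $\bigcup\Sigma_j$ is negative. Then $w\ge a$ in $V$. At a minimum point we get $a\ge a\int\pi_j\,d\sigma_j>a$, which is impossible. So $a\ge0$, and the maximum principle applies. ∎

For numbers $0<t_j\le4\pi d_j/6$, put $M_t=S+\operatorname{diag}(t_j^{-1}-H_j)$. Suppose that $v$ is harmonic near every $\overline B_j$ and that $M_tq=(v(O_j))_j$. Put $U=v-\gamma\cdot q$. Then $U+q_j\Gamma_j$ is harmonic near $\overline B_j$, and the $j$-th equation of the system says
$$(U+q_j\Gamma_j)(O_j)=q_j/t_j.\tag{6}$$
The mean value theorem gives
$$\int U\,d\sigma_j=q_j\Big(\frac1{t_j}-\frac1{4\pi d_j}\Big).\tag{7}$$
For $x\in\Sigma_j$, Poisson's formula gives $U(x)=\int\Pi_jU\,d\sigma_j-q_j/(4\pi d_j)$. Therefore
$$U(x)=\int\big(\Pi_j(x,\cdot)-b_j\big)U\,d\sigma_j,\qquad b_j=\frac{t_j}{4\pi d_j-t_j}\in\Big(0,\frac15\Big].\tag{8}$$
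Since $1/5<2/9$, the kernel in (8) is positive and has mass less than one. This is the key observation.

**Lemma 2.** *The symmetric matrix $M_t$ is invertible. Its inverse $A_t$ has the following properties.*

(a) *For $y\in E$, the vector $A_t\gamma(y)$ is nonnegative and $\|A_t\gamma(y)\|_1\le1$. Moreover $\gamma(x)\cdot A_t\gamma(y)\le G(x,y)$ for $x\in V$.*

(b) *For $y\in E$ and $z\in\mathbb R^3\setminus\bigcup B_j$, we have $\sum_j\Gamma_j(z)\,(A_t\gamma(y))_j\le\Gamma(z-y)$.*

(c) *$\|A_te_k\|_1\le3t_k$, and $\|A_t\gamma^k(x)\|_1\le2$ for $x\in\overline B_k$.*

*Proof.* If $M_tq=0$, take $v=0$ and apply Lemma 1 to $\pm U$. Then $U=0$ in $V$, and $q=0$ by (7).

Now let $v\ge0$ be superharmonic in $\Omega$ and harmonic near the closed balls. Lemma 1 and (8) give $U\ge0$ in $V$, and then (7) gives $q\ge0$. The choices $v=G(\cdot,y)$, $v=1$ and $v=\Gamma(z-\cdot)$, together with the symmetry of $A_t$, prove (a) and (b). Points $y,z$ on the spheres $\partial B_j$ are included by continuity.

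For (c), note that
$$\int\gamma\,d\sigma_k=M_te_k-\Big(\frac1{t_k}-\frac1{4\pi d_k}\Big)e_k .$$
Applying $A_t$ and using (a) gives $\frac5{6t_k}\|A_te_k\|_1\le2$. Consequently $\|A_t\gamma^k\|_1\le1+3t_k/(4\pi d_k)\le2$ on $\partial B_k$. Since $\gamma^k$ is harmonic in $B_k$, Poisson's formula gives the same bound inside. ∎

We use two choices of $t$:

- $t_j=\kappa_j$ gives the matrix $A$.
- $t_j=\kappa_j/(1+\kappa_jH_j)$ gives $M_t=M_0:=\Lambda^{-1}+S$. We write $A_0=M_0^{-1}$.

Both choices are admissible when $\eta\le1/6$. In particular, $I+S\Lambda=M_0\Lambda$ is invertible. For equal radii, (c) and Schur's test give
$$\|A_0\|_{\ell^p\to\ell^p}\le C\varepsilon\qquad(p=1,2,\infty).\tag{9}$$

## 4. One hole

Put $L_j(x,y)=h_j(x,y)-P_j(x)P_j(y)/\kappa_j$. In this section we drop the index $j$ and take $O=0$.

**Lemma 3.** *For $|x|,|y|\ge2\varepsilon$,*
$$|P(x)/\kappa-\Gamma(x)|\le C\varepsilon|x|^{-2},\qquad |L(x,y)|\le C\varepsilon^3|x|^{-2}|y|^{-2}.\tag{10}$$
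*Suppose in addition that the hole is centred. If $w\in C^2$ satisfies $|\nabla^iw|\le a\rho^{-i}$ on $\overline B(0,\varepsilon)$ for $i=0,1,2$, then*
$$\Big|\int w\,d\beta^x-\kappa w(0)\Gamma(x)\Big|\le \frac{Ca\kappa\varepsilon^2}{|x|\min(\rho,|x|)^2}.\tag{11}$$
*In particular, for a centred hole,*
$$|h(x,y)-\kappa\Gamma(x)\Gamma(y)|\le C\varepsilon^3\big(|x|^{-4}+|y|^{-4}\big).\tag{12}$$

*Proof.* The first bound in (10) follows from $P=\Gamma*\mu$.

Let $Y\subset F$ be a Borel set. By the Kelvin transform, $\beta^x(Y)/\Gamma(x)$ is a nonnegative harmonic function of $x^*=x/|x|^2$ in the ball $|x^*|<1/\varepsilon$. Its value at $x^*=0$ is its mean over a sphere. That mean equals $\mu(Y)$, because sweeping the equilibrium measure of a ball containing $F$ onto $F$ gives $\mu$. Harnack's inequality therefore yields
$$|\beta^x(Y)-\Gamma(x)\mu(Y)|\le C\varepsilon|x|^{-2}\mu(Y).$$
So $\beta^x-P(x)\mu/\kappa$ has mass zero and total variation at most $C\kappa\varepsilon|x|^{-2}$. Hence
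$$\Big|\int w\,d\beta^x-\frac{P(x)}\kappa\int w\,d\mu\Big|\le C\kappa\varepsilon|x|^{-2}\operatorname{osc}_Fw.\tag{13}$$
Taking $w=\Gamma(\cdot-y)$ gives the second bound in (10).

For a centred hole, Taylor's formula gives
$$\kappa^{-1}\int w\,d\mu=w(0)+O(a\varepsilon^2\rho^{-2}),\qquad P(x)=\kappa\Gamma(x)+O(\kappa\varepsilon^2|x|^{-3}).$$
Together with (13), this proves (11). For (12), take $w=\Gamma(\cdot-y)$, $a=C/|y|$ and $\rho=|y|$. ∎

## 5. Proof of Theorem 2

**Step 1: both points in $E$.** By continuity, we may assume that $x\ne y$ and that both points lie outside the closed balls. Put $q=A\gamma(y)$ and
$$\lambda=\delta_x-\omega^x_{\Omega_N},\qquad \tilde\lambda=\delta_y-\omega_\Omega^y-\sum_jq_j\big(\delta_{O_j}-\omega_\Omega^{O_j}\big).$$
The total variation of $\lambda$ is at most $2$. By Lemma 2(a), that of $\tilde\lambda$ is at most $4$. We have $\Gamma*\lambda=G_N(\cdot,x)$ in $\Omega_N$ and $\Gamma*\tilde\lambda=K(\cdot,y)$ in $\Omega$. Both potentials vanish q.e. on $\partial\Omega$.

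Let $\nu_j=\omega^x_{\Omega_N}|_{F_j}$. Let $w_j$ and $\tilde w_j$ be the potentials of the restrictions of $\lambda$ and $\tilde\lambda$ to $B_j^c=\mathbb R^3\setminus B_j$. Then
$$\Gamma*\lambda=w_j-\Gamma*\nu_j,\qquad \Gamma*\tilde\lambda=\tilde w_j-q_j\Gamma_j,\qquad q_j=\kappa_j\tilde w_j(O_j),$$
where the last identity is (6).

Since $\Gamma*|\lambda|\le2\Gamma(\cdot-x)$ and $x\notin\operatorname{supp}\tilde\lambda$, Fubini's theorem gives $\int\Gamma*\tilde\lambda\,d\lambda=\int\Gamma*\lambda\,d\tilde\lambda$. The integrals over $\partial\Omega$ vanish, and the finite terms $q_j(\Gamma*\nu_j)(O_j)$ cancel. What remains is
$$K(x,y)-G_N(x,y)=\sum_j\Big(\int\tilde w_j\,d\nu_j-\kappa_jw_j(O_j)\tilde w_j(O_j)\Big).$$

The function $\Gamma*\nu_j$ is bounded and harmonic off $F_j$. It vanishes at infinity and has boundary values $w_j$ q.e. on $\partial F_j$. Thus, for $z'\notin F_j$,
$$\Gamma*\nu_j(z')=\int w_j\,d\beta_j^{z'}=\int_{B_j^c}h_j(z,z')\,d\lambda(z).$$
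Also $\int\tilde w_j\,d\nu_j=\int_{B_j^c}\Gamma*\nu_j\,d\tilde\lambda$. We obtain the exact identity
$$K(x,y)-G_N(x,y)=\sum_j\iint_{B_j^c\times B_j^c}\big[h_j(z,z')-\kappa_j\Gamma_j(z)\Gamma_j(z')\big]\,d\lambda(z)\,d\tilde\lambda(z').$$
By (12), (5) and the bounds on the total variations,
$$|G_N-K|\le C\varepsilon^3d^{-4}\qquad\text{on }E\times E.\tag{14}$$

**Step 2: the jump of $\mathcal G^*$ across $\partial B_k$.** Fix $k\ge1$ and $y\in B_m\cap\Omega_N$. If $m=0$, assume that $y$ lies outside the closed balls.

The function $w=Q_m^yW_{km}(\cdot,y)$ is harmonic near $\overline B_k$. On $B(O_k,d/2)$ we have $\|\gamma^k\|_\infty\le C/d$. On $B_m$ we have $\|A\gamma^m\|_1\le2$ by Lemma 2. Together with (4), these give $|w|\le C/d$ on $B(O_k,d/2)$.

From $\gamma^k(O_k)=(A^{-1}-\Lambda^{-1})e_k$ we get $\kappa_kW_{km}(O_k,y)=(A\gamma^m(y))_k$. Hence, for $x\in\partial B_k$,
$$W_{0m}(x,y)=\chi_{km}\Gamma(x-y)+W_{km}(x,y)-\kappa_k\Gamma_k(x)W_{km}(O_k,y).$$
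Apply $Q_m^y$ and use $Q_k^y\Gamma(x-y)=g_k(x,y)$. Since $\partial B_k\subset E$, this gives
$$\mathcal G^*(x,y)=\chi_{km}g_k(x,y)+w(x)-\kappa_kw(O_k)\Gamma_k(x)\qquad(x\in\partial B_k).$$
The limit of $\mathcal G^*(\cdot,y)$ from inside $B_k$ is $\chi_{km}g_k(x,y)+w(x)-\int w\,d\beta_k^x$. By (11) with $a=C/d$ and $\rho=d$, the two values differ by at most $C\varepsilon^3d^{-4}$.

**Step 3: conclusion.** The function $(G_N-\mathcal G^*)(\cdot,y)$ is bounded and harmonic in $B_k\setminus F_k$, and it tends to zero q.e. on $\partial F_k$. Step 2 and the maximum principle give
$$\sup_{x\in\Omega_N}|G_N-\mathcal G^*|(x,y)\le\sup_{x\in E}|G_N-\mathcal G^*|(x,y)+C\varepsilon^3d^{-4}.\tag{15}$$
By (14), (15) and continuity in $y\in E$, the theorem holds on $\Omega_N\times E$. By symmetry it holds on $E\times\Omega_N$. A second use of (15) proves it everywhere. ∎

## 6. Proof of Theorem 3

We show that $G_N$ obeys almost the same mean value relation as $K$. We then use geometric means of positive harmonic functions as barriers, a device familiar from Agmon's work.

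By continuity, we may fix $y$ outside the closed balls. Put $u_0=G(\cdot,y)$, $u_1=K(\cdot,y)$ and $u_2=G_N(\cdot,y)$. Lemma 2(a) gives $0\le u_1\le u_0$ in $V$. Since $V\setminus\{y\}$ is connected, $u_1>0$ there. Also $0<u_2\le u_0$.

For $\zeta\in\partial B_j$, let $\psi_j(\cdot,\zeta)$ solve the Dirichlet problem in $B_j\setminus F_j$ with data $\Pi_j(\cdot,\zeta)$ on $\partial F_j$ and $0$ on $\partial B_j$. Comparing $u_2$ with its Poisson integral gives
$$u_2(x)=\int(\Pi_j-\psi_j)(x,\cdot)\,u_2\,d\sigma_j\qquad(x\in\Sigma_j).\tag{16}$$
We claim that
$$\psi_j=b_j\big(1+O(\eta^2)\big)\quad\text{on }\Sigma_j\times\partial B_j,\qquad b_j=\frac{\kappa_j}{4\pi d_j-\kappa_j}.\tag{17}$$

To prove this, rescale $B_j$ to the unit ball and drop the index. By balayage, $\psi(\cdot,\zeta)$ is the Green potential in the ball of a measure $\nu\ge0$ on $F$. So $\psi=\Gamma*\nu-\phi$, where $\phi\ge0$ is the Poisson integral of the values of $\Gamma*\nu$ on the unit sphere.

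The function $w=\Pi(\cdot,\zeta)+\phi$ is positive and harmonic in the ball. The potential $\Gamma*\nu$ has boundary values $w$ q.e. on $\partial F$, so $\Gamma*\nu(x)=\int w\,d\beta^x$ off $F$. By Harnack's inequality, (11) applies with $a=Cw(0)$ and $\rho=1$. It gives
$$\Gamma*\nu(x)=\kappa w(0)\Gamma(x)\big(1+O(\eta^2)\big)\qquad(|x|\ge1/2).$$
It follows that $\phi=\frac{\kappa w(0)}{4\pi}(1+O(\eta^2))$ throughout the ball, and that the same formula holds for $\psi$ on $|x|=1/2$. Finally, $w(0)=1+\phi(0)$ gives $w(0)=(1+O(\eta^2))/(1-\kappa/4\pi)$. This proves (17).

Put $a_0=1$, $a_1=1-b_j/\Pi_j$ and $a_2=1-\psi_j/\Pi_j$. By (8) and (16),
$$u_i(x)=\int\Pi_ja_iu_i\,d\sigma_j\qquad(x\in\Sigma_j,\ i=0,1,2).$$
For small $\eta$ we have $a_1,a_2\in[1/2,1)$, and (17) gives
$$|\log a_1-\log a_2|\le\theta\min(|\log a_1|,|\log a_2|),\qquad\theta=C\eta^2\le\tfrac12 .$$
Thus $a_1^{1-\theta}\ge a_2$ and $a_2^{1-\theta}\ge a_1$.

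By concavity, $\Phi=u_1^{1-\theta}u_0^\theta$ is superharmonic in $V\setminus\{y\}$. Since $u_1\le\Phi\le u_0$, the difference $\Phi-u_2$ is bounded, so it extends superharmonically across $y$. It tends to zero q.e. on $\partial\Omega$ and at infinity. On $\Sigma_j$, Hölder's inequality gives
$$\Phi(x)\ge\int\Pi_ja_1^{1-\theta}\Phi\,d\sigma_j\ge\int\Pi_ja_2\Phi\,d\sigma_j .$$
Lemma 1 with $\pi_j=\Pi_ja_2$ now yields $u_2\le u_1^{1-\theta}u_0^\theta$. Exchanging the indices $1$ and $2$ yields $u_1\le u_2^{1-\theta}u_0^\theta$. Since $1/(1-\theta)\le1+2\theta$, the theorem follows. ∎

## 7. Proof of Theorem 1

Because $\Omega$ is arbitrary and the holes may be close to $\partial\Omega$, the term $\sum_jH_jT_j(x)T_j(y)$ in (1) needs a separate estimate.

**Lemma 4.** *For every domain $\Omega\subset\mathbb R^3$ and every $x\in\Omega$, we have $\int_\Omega G(x,z)^2H(z,z)\,dz\le C$. Consequently*
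$$\sum_{j:\,|x-O_j|\ge d}H_j\,G(x,O_j)^2\le Cd^{-3}.\tag{18}$$

*Proof.* The bound (18) follows from the integral bound by Harnack's inequality on the balls $B(O_j,d/2)$. Here we use that $H\ge0$ is harmonic in each variable.

By exhaustion and Fatou's lemma, we may assume that $\Omega$ is smooth and bounded. Take $x=0$, and let $\varphi=G(0,\cdot)/\Gamma$, extended by zero. This function is Lipschitz and $\varphi(0)=1$. In $\Omega\setminus\{0\}$ it satisfies $\operatorname{div}(|z|^{-1}\nabla\varphi)=|z|^{-2}\partial_{|z|}\varphi$. Multiplying by $\varphi$ and integrating gives
$$\int\frac{|\nabla\varphi|^2}{|z|}\,dz=2\pi.\tag{19}$$

Let $\operatorname{Cap}$ denote capacity, normalized like $\kappa_j$, and put $c(z,\rho)=\operatorname{Cap}(\overline B(z,\rho)\setminus\Omega)$. Comparison with a capacitary potential gives
$$\omega_\Omega^z\{\rho\le|\zeta-z|\le2\rho\}\le c(z,2\rho)/(4\pi\rho).$$
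Summing over dyadic $\rho$,
$$H(z,z)=\int\Gamma(z-\zeta)\,d\omega_\Omega^z(\zeta)\le C\int_0^\infty c(z,\rho)\,\rho^{-3}\,d\rho.\tag{20}$$

Fix $\rho$ and tile $\mathbb R^3$ by cubes $Z$ of diameter $\rho$, with centres $z_Z$. Put $B_Z=B(z_Z,4\rho)$ and $c_Z=c(z_Z,2\rho)\le C\rho$. Then $c(z,\rho)\le c_Z$ on $Z$. We use Maz'ya's capacitary Poincaré inequality [13], in the form
$$c_Z\int_{B_Z}\varphi^2\le C\rho^3\int_{B_Z}|\nabla\varphi|^2 .$$
To verify it, let $\bar\varphi$ be the mean of $\varphi$ on $B_Z$. Testing the capacity with a cut-off of $\bar\varphi-\varphi$ gives $c_Z\bar\varphi^2\le C\int_{B_Z}|\nabla\varphi|^2$. Poincaré's inequality and $c_Z\le C\rho$ control the remaining part $\varphi-\bar\varphi$.

We also have
$$\int_Z\frac{\varphi^2}{|z|^2}\le\frac C{(|z_Z|+\rho)^2}\int_{B_Z}\big(\varphi^2+\rho^2|\nabla\varphi|^2\big).$$
This is immediate if $|z_Z|>2\rho$, and otherwise it is Hardy's inequality for a cut-off of $\varphi$. Combining the last two inequalities and summing over $Z$ gives
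$$\int\frac{\varphi^2}{|z|^2}\,\frac{c(z,\rho)}{\rho^3}\,dz\le C\int\frac{|\nabla\varphi|^2}{(|z|+\rho)^2}\,dz .$$
Integrate over $\rho>0$ and use (19) and (20). ∎

**Rewriting (1).** Put $p_j=T_j/\kappa_j$. Since $\mathcal C=\Lambda^{-1}-\Lambda^{-1}A_0\Lambda^{-1}$, formula (1) becomes
$$\mathcal G(x,y)=G(x,y)-p(x)\cdot A_0p(y)-\sum_j\big[L_j(x,y)+H_jT_j(x)T_j(y)\big].\tag{21}$$

**Reduction to the boundary.** As in [1], we use the maximum principle in each variable in turn. Let $X_0$ be the set of regular boundary points of $\Omega_N$ on $\partial\Omega$, and $X_k$ the set of those on $\partial F_k$.

For fixed $y$, the function $G_N-\mathcal G$ is bounded and harmonic in $x$ and vanishes at infinity. At a regular boundary point $x$ its limit is $-\mathcal G(x,y)$. Here $G(x,\cdot)=0$ if $x\in X_0$, while $P_k(x)=1$ and $h_k(x,y)=\Gamma(x-y)$ if $x\in X_k$ with $k\ge1$. This limit is bounded and harmonic in $y$, and it vanishes at infinity. It therefore suffices to prove that the iterated boundary limit satisfies
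$$\mathcal G(x,y)=O(\eta/d)\qquad(x\in X_k,\ y\in X_m,\ 0\le k,m\le N).$$

**The quadratic form.** Set $e_0=0$. For $x\in X_k$ we have
$$p(x)=M_0e_k+r(x),\qquad r=s+\tau.\tag{22}$$
Here $\tau_j(x)=P_j(x)/\kappa_j-\Gamma_j(x)$ for $j\ne k$. If $k=0$, then $s=0$. If $k\ge1$, then
$$\tau_k=0,\qquad s(x)=\gamma^k(x)-\gamma^k(O_k)-H_ke_k .$$
By (4), (5) and (10),
$$\|\tau\|_2\le C\eta/d,\qquad |r_j|\le C\eta/d\ \ (j\ne k),\qquad r_k=-H(x,O_k)=O(1/d)\ \ (k\ge1).$$
Lemma 2(c) and the interior gradient estimate for the harmonic function $A_0\gamma^k$ give $\|A_0s\|_1\le C\eta$. Using (9), we get
$$|r(x)\cdot A_0r(y)|\le\|A_0s(x)\|_1\|r(y)\|_\infty+\|\tau(x)\|_\infty\|A_0s(y)\|_1+C\varepsilon\|\tau(x)\|_2\|\tau(y)\|_2\le C\eta/d .$$
Hence
$$p(x)\cdot A_0p(y)=e_k\cdot M_0e_m+e_m\cdot r(x)+e_k\cdot r(y)+O(\eta/d).\tag{23}$$

**The terms with $j\notin\{k,m\}$.** By (10), (5) and the Cauchy–Schwarz inequality, the terms $L_j$ contribute $O(\varepsilon^3d^{-4})$. For $j\ne k$ we have $T_j(x)=\kappa_j(G(x,O_j)+\tau_j(x))$. So (18) gives
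$$\sum_{j\ne k}H_jT_j(x)^2\le C\varepsilon^2\big(d^{-3}+d^{-1}\|\tau\|_2^2\big)\le C\eta^2/d .$$
The same bound holds at $y$. Thus the terms with $j\notin\{k,m\}$ in (21) contribute $O(\eta^2/d)$ in total.

**The case $k\ne m$, or $k=m=0$.** If $k\ge1$, then
$$L_k(x,y)=\Gamma(x-y)-P_k(y)/\kappa_k=O(\eta/d).$$
Also $H_k=O(1/d)$, $T_k(x)=O(1)$ and $T_k(y)=O(\eta)$. So the term $j=k$ in (21) is $O(\eta/d)$. The same holds for the term $j=m$ if $m\ge1$.

In (23), both $e_m\cdot r(x)$ and $e_k\cdot r(y)$ are $O(\eta/d)$. The remaining expression $G(x,y)-e_k\cdot M_0e_m$ vanishes if $k=0$ or $m=0$. Otherwise it equals $G(x,y)-G(O_k,O_m)=O(\eta/d)$.

**The case $k=m\ge1$.** Now $G(x,y)-L_k(x,y)=\kappa_k^{-1}-H(x,y)$, and $T_k=1+O(\eta)$ at both points. By (21) and (23),
$$\mathcal G(x,y)=-H(x,y)+H(x,O_k)+H(y,O_k)-H_k+O(\eta/d).$$
By (4), this is $O(\eta/d)$. ∎

## 8. Proof of Theorem 4

By linearity we may assume $0\le f\le1$, so that $0\le v\le\Gamma*f\le C$. Put $q=A_0(v(O_j))_j$. By (9), $|q_j|\le C\varepsilon$. The remainder $R=u-v+p\cdot q$ is bounded and harmonic in $\Omega_N$, and it vanishes at infinity. By (22),
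$$R(x)=r(x)\cdot q\ \ \text{on }X_0,\qquad R(x)=v(O_k)-v(x)+r(x)\cdot q\ \ \text{on }X_k\ (k\ge1).\tag{24}$$

Fix $x\in X_k$. Take $z=x$ if $k=0$, and any $z\in\partial B_k$ otherwise. Put $\rho_j=|z-O_j|\ge d$. For $k\ge1$ and $\xi\in\overline B(O_k,\varepsilon)$, the gradient estimate for positive harmonic functions gives
$$|\nabla_\xi G(\xi,y)|\le C\big(|\xi-y|^{-2}+D^{-1}|\xi-y|^{-1}\big).$$
Together with (4), (10) and (24), this shows that
$$|R(x)|\le C\frac\varepsilon D\Big(1+\sum_j\frac{|q_j|}{\rho_j}\Big)+C\varepsilon\sum_j\frac{|q_j|}{\rho_j^2}.\tag{25}$$

We claim that $\sum_j|q_j|/\rho_j\le C$. Let $\bar f$ be the measure on $E$ obtained from $f\,dy$ by sweeping its part in each $B_j$ onto $\partial B_j$. Then
$$v(O_j)-\int G(O_j,\cdot)\,d\bar f=\int_{B_j}G_{B_j}(O_j,y)f(y)\,dy=O(d^2).$$
By (9), $q_j=\bar q_j+O(\varepsilon d^2)$, where $\bar q=\int A_0\gamma\,d\bar f$. Lemma 2(a) and (b) give $\bar q\ge0$ and
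$$\sum_j\bar q_j\Gamma_j(z)\le\Gamma*\bar f(z)\le\Gamma*f(z)\le C .$$
Since $N\le Cd^{-3}$, (5) gives $\sum_j\varepsilon d^2/\rho_j\le C\eta$. This proves the claim.

By (5), the last sum in (25) is at most $C\varepsilon N^{1/3}d^{-2}\le C\varepsilon d^{-3}$. Alternatively, split it at the distance $\ell=(d^3/\varepsilon)^{1/2}$. At most $C(\ell/d)^3$ indices have $\rho_j\le\ell$. Use (5) for these and the claim for the others:
$$\sum_j|q_j|\rho_j^{-2}\le C\varepsilon\ell d^{-3}+C/\ell\le C(\varepsilon/d^3)^{1/2}.$$
Insert these bounds in (25) and apply the maximum principle. ∎

## 9. Sharpness

In all the examples $\Omega=\mathbb R^3$, $F_j=\overline B(O_j,\varepsilon)$, and $\eta$ is small.

**Theorem 1.** Take two balls with $|O_1-O_2|=2d$. Then $\mathcal C_{12}=(8\pi d)^{-1}(1+O(\eta^2))$ and $\mathcal C_{11}=\mathcal C_{22}=O(\eta/d)$. Let $x$ and $y$ tend to the closest pair of points of $\partial F_1$ and $\partial F_2$. Then $G_N\to0$, while
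$$\mathcal G\to\frac1{8\pi d}-\frac1{8\pi(d-\varepsilon)}+O(\eta^2/d)=-\frac{\varepsilon}{8\pi d^2}\big(1+O(\eta)\big).$$

**Theorems 2 and 3.** Take one ball centred at $0$, with $|x|=d$ and $y=-x$. Kelvin's image formula gives
$$G=\frac1{8\pi d},\qquad\frac KG=1-2\eta,\qquad\frac{G_N}G=1-\frac{2\eta}{1+\eta^2}.$$
Thus $G_N-\mathcal G^*\sim\varepsilon^3/(4\pi d^4)$, and $\log(G_N/G)/\log(K/G)=1-\eta^2+O(\eta^3)$.

**Theorem 4.** Here $D=1$. By (24), one ball placed at a point where $\nabla v\ne0$ gives $\sup|R|\ge c\varepsilon$.

For the other term, fix a smooth radial $f\ge0$, not identically zero, supported in $\{2<|x|<3\}$. Then $v$ equals a constant $v_0>0$ on $|x|\le2$. Take the centres
$$2d\,\{0,\dots,n-1\}^3,\qquad n=\lfloor c_0\min(\eta^{-1/2},d^{-1})\rfloor,$$
with $\eta$ and $d$ so small that $n\ge2$. For small $c_0$ the cloud has diameter at most one, and (5) gives $\|S\Lambda\|_{\ell^\infty\to\ell^\infty}\le C\eta n^2\le1/3$. The Neumann series then gives $q_j\ge2\pi\varepsilon v_0$ for all $j$. At $x=(-\varepsilon,0,0)$, formula (24) reads
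$$R(x)=\sum_{O_j\ne0}q_j\big(\Gamma(x-O_j)-\Gamma(O_j)\big).$$
Every term is negative, and at least $cn^3$ terms have size at least $c\varepsilon^2(nd)^{-2}$. Hence
$$|R(x)|\ge c\eta^2n\ge c\min\{\varepsilon^2d^{-3},(\varepsilon/d)^{3/2}\}.$$
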